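\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newenvironment{subproof}{\par\noindent{\it Proof of claim}.\ }%
{\hfill$\lozenge$\par\medskip}

\begin{document}

\title{Low chromatic spanning subdigraphs\\ without splitting off}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bang-Jensen, Havet, Kriesell and Yeo showed that any $k$-arc-connected digraph
can be made $(2k+1)$-colourable by deleting arcs while staying
$k$-arc-connected, and that $2k$ colours do not always suffice. Their proof
rests on three results of Mader, among them the directed splitting-off theorem.
We give a short self-contained proof which uses none of the three. It consists
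of one application of submodularity and one count.

We also simplify the proof of their theorem on spanning strong bipartite
subdigraphs of tournaments, and condense their argument for spanning
$k$-partite subgraphs of undirected graphs.

\smallskip
\noindent{\bf Keywords:} Arc-connectivity; edge-connectivity; chromatic number;
submodularity; tournament.
\end{abstract}

\section{Introduction}

A maximum cut of a graph contains at least half of the edges at each vertex, as
Erd\H{o}s~\cite{erdos} noticed. Thomassen~\cite{thomassen} observed that it also
retains at least half of the edge-connectivity. Bang-Jensen, Havet, Kriesell and
Yeo extended this to any number of colours.

\begin{theorem}[Bang-Jensen et al.~{\cite[Theorem 1.3]{BHKY}}]\label{thm:graph}
For every graph $G$ and integer $k\geq 2$, some spanning $k$-partite subgraph
$H$ of $G$ satisfies $\lambda(H)\geq\lceil\frac{k-1}{k}\lambda(G)\rceil$.
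\end{theorem}

Its proof is a single averaging step, which we write in a few lines in
Section~\ref{sec:graphs}. There we shorten the presentation only: the idea is
that of~\cite{BHKY}, and the result is also noted by Yuster~\cite{yuster}.

\medskip

Digraphs are harder, since arbitrarily large arc-connectivity does not even force
a spanning strong bipartite subdigraph~\cite{BBHY}. The principal result
of~\cite{BHKY} on digraphs determines how many colours are needed to preserve
$k$-arc-connectivity. We take it as the main theorem.

\begin{theorem}[Bang-Jensen et al.~{\cite[Theorem 6.4]{BHKY}}]\label{thm:main}
Let $k\geq 1$ and let $D$ be a $k$-arc-connected digraph, possibly with parallel
arcs. Then some spanning $k$-arc-connected subdigraph of $D$ is
$(2k+1)$-partite. For each $k$, the number $2k+1$ cannot be lowered for
infinitely many $D$.
\end{theorem}

The only earlier proof we know is the one in~\cite{BHKY}. It is an induction that
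calls on three results of Mader:
\begin{itemize}
\item[(i)] a minimally $k$-arc-connected digraph has a vertex $s$ whose in- and
out-degree both equal $k$~\cite{mader74};
\item[(ii)] the arcs at $s$ can be split off in pairs so that the digraph on the
remaining vertices is $k$-arc-connected~\cite{mader82};
\item[(iii)] subdividing $k$ arcs and identifying the new vertices preserves
$k$-arc-connectivity~\cite{mader82}.
\end{itemize}
Most of the work lies in (i) and (ii). Results (ii) and (iii) are needed because
deleting $s$ may destroy the connectivity, so that (i) cannot be applied a second
time. We leave the digraph unchanged and find a vertex with few neighbours inside
every set of vertices.

\begin{lemma}\label{lem:key}
Let $D$ be a minimally $k$-arc-connected digraph. Every non-empty set
$S\subseteq V(D)$ contains a vertex with at most $k$ out-neighbours in $S$ and
at most $k$ in-neighbours in $S$.
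\end{lemma}

Greedy colouring then gives the bound $2k+1$. In Section~\ref{sec:main} we prove
the lemma from the definitions. When $S=V(D)$ and there are no parallel arcs, the
lemma is exactly (i). Thus an argument of the kind required for (i) alone yields
the whole theorem.

Choosing a smallest set and uncrossing it is the classical way to prove degree
theorems such as (i); see Lick~\cite{lick}, Mader~\cite{mader74} and
\cite[Chapter~5]{BG}. We claim no novelty for that technique. The statement of
the lemma is also implicit in the induction of~\cite{BHKY}. Our contribution is
its direct proof for arbitrary $S$, which makes splitting off unnecessary.

\medskip

For strong tournaments, two colours almost always suffice. Let $C_3$ be the
directed $3$-cycle. Let $T_5$ consist of a copy of $C_3$, a disjoint arc $yx$,
all arcs from $x$ to the $3$-cycle and all arcs from the $3$-cycle to $y$.

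\begin{theorem}[Bang-Jensen et al.~{\cite[Theorem 5.4]{BHKY}}]\label{thm:tour}
A strong tournament with no spanning strong bipartite subdigraph is isomorphic to
$C_3$ or $T_5$.
\end{theorem}

The proof in~\cite{BHKY} uses induction, a bound on the connectivity of regular
tournaments, and the theorem of Fraisse and Thomassen~\cite{FT} on hamiltonian
cycles avoiding prescribed arcs. In Section~\ref{sec:tour} we remove all three.
Section~\ref{sec:final} closes with a remark and a question.

\section{Terminology and preliminaries}

We follow the notation of~\cite{BG}. Graphs and digraphs are finite and loopless,
and may have parallel edges or arcs. Paths, cycles and walks in digraphs are
directed. A (di)graph is {\bf $\mathbf{k}$-partite} if its vertices can be
coloured with at most $k$ colours so that adjacent vertices get different colours.

For a graph $G$, let $d_G(X)$ be the number of edges with exactly one end in $X$.
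The {\bf edge-connectivity} $\lambda(G)$ is the minimum of $d_G(X)$ over all
non-empty proper subsets $X$ of $V(G)$.

Let $D=(V,A)$ be a digraph. An arc $uv$ {\bf leaves} $X\subseteq V$ if $u\in X$
and $v\notin X$. We write $d^+(X)$ for the number of arcs leaving $X$, and
$d^-(X)=d^+(V\setminus X)$. In particular, $d^+(V)=d^-(V)=0$. The digraph is
{\bf $\mathbf{k}$-arc-connected} if $d^+(X)\geq k$ for every non-empty proper
subset $X$ of $V$, and {\bf strong} if this holds for $k=1$. It is
{\bf minimally $\mathbf{k}$-arc-connected} if it is $k$-arc-connected and no arc
can be deleted without losing this property. In that case every arc leaves some
set $X$ with $d^+(X)=k$.

For all $X,Z\subseteq V$ we have the submodular inequality
\begin{equation}\label{eq:sub}
d^+(X\cap Z)+d^+(X\cup Z)\leq d^+(X)+d^+(Z).
\end{equation}
Indeed, an arc counted on the left leaves $X$ or $Z$, and an arc counted twice on
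the left leaves both.

The next theorem is needed only in Section~\ref{sec:tour}.

\begin{theorem}[Moon~\cite{moon}]\label{thm:moon}
A strong tournament on $n\geq 3$ vertices has a cycle of each length
$3,4,\dots,n$.
\end{theorem}

\section{Edge-connectivity of spanning $k$-partite subgraphs}\label{sec:graphs}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Choose a colouring $V(G)\to\mathbb{Z}_k$ with the fewest monochromatic edges, and
delete these edges to obtain $H$. Given $X\subseteq V(G)$, consider the $k$
colourings obtained by adding a constant to all colours in $X$. Each edge with
exactly one end in $X$ is monochromatic in exactly one of them, and the other
edges are unaffected. The original colouring is a best one among these $k$, so at
most $d_G(X)/k$ of those edges were deleted. Hence the integer $d_H(X)$ is at
least $\frac{k-1}{k}d_G(X)$ for every $X$.
\end{proof}

\section{Colouring minimally $k$-arc-connected digraphs}\label{sec:main}

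In this section we prove Lemma~\ref{lem:key} and deduce the main theorem.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Write $V=V(D)$. Let $P$ be the set of vertices of $S$ with more than $k$
out-neighbours in $S$, and let $Q$ be the set of those with more than $k$
in-neighbours in $S$. Suppose for a contradiction that $S=P\cup Q$. Choose a
smallest set $Z\subseteq V$ satisfying at least one of the following:
\begin{itemize}
\item[(a)] $Z$ meets $P$ and $d^+(Z)\leq k$;
\item[(b)] $Z$ meets $Q$ and $d^-(Z)\leq k$.
\end{itemize}
Such a set exists, as $V$ is one. Reversing all arcs exchanges the two conditions,
so we may assume that $Z$ satisfies (a). Put $W=Z\cap P\neq\emptyset$.

\medskip
\noindent{\bf Claim.} {\it There is no arc from $W$ to $Z\cap Q$.}
\smallskip

\begin{subproof}
Suppose $uv$ is such an arc. It leaves a set $X$ with $d^+(X)=k$.
If $X\cup Z=V$, then $v\in V\setminus X\subseteq Z\setminus\{u\}$, so
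$V\setminus X$ satisfies (b) and is smaller than $Z$.
Otherwise $d^+(X\cup Z)\geq k$, and \eqref{eq:sub} gives $d^+(X\cap Z)\leq k$.
As $u\in X\cap Z\subseteq Z\setminus\{v\}$, the set $X\cap Z$ satisfies (a) and
is smaller than $Z$. Both cases contradict the choice of $Z$.
\end{subproof}

Let $t$ be the largest number of in-neighbours that a vertex of $W$ has in $W$.
Then $|W|\geq t+1$. By the claim, a vertex of $W$ with an in-neighbour in $W$ is
not in $Q$, so $t\leq k$.

There are at least $(k+1)|W|$ pairs $(u,v)\in W\times S$ such that $uv$ is an
arc, and at most $t|W|$ of them have $v\in W$. In each of the other pairs
$v\notin Z$, since otherwise $v\in Z\cap(S\setminus P)\subseteq Z\cap Q$,
contrary to the claim. Therefore
\[
d^+(Z)\geq (k+1-t)|W|\geq (k+1-t)(t+1)=k+1+t(k-t)>k,
\]
which contradicts (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Delete arcs until $D$ is minimally $k$-arc-connected. Applying
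Lemma~\ref{lem:key} repeatedly to the set of vertices not yet listed, we list the
vertices so that each has at most $2k$ neighbours later in the list. Colouring
greedily from the end of the list uses at most $2k+1$ colours.

For sharpness, we start, as in~\cite{BHKY}, from the tournament $R$ on
$\mathbb{Z}_{2k+1}$ with arcs from $i$ to $i+1,\dots,i+k$. All its in- and
out-degrees equal $k$, so every non-empty proper subset $X$ of $V(R)$ has
\[
d^+(X)=d^-(X)=\tfrac12|X|(2k+1-|X|)\geq k.
\]
Take any number of copies of $R$ that share one vertex $s$ and are otherwise
disjoint. Their union is $k$-arc-connected, because every non-empty proper subset
of its vertices splits some copy. Every arc has an end other than $s$, and this
end has in- and out-degree $k$. So a spanning $k$-arc-connected subdigraph keeps
all arcs, and has $2k+1$ pairwise adjacent vertices.
\end{proof}

\section{Spanning strong bipartite subdigraphs of tournaments}\label{sec:tour}

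The claim below, and the way $T_5$ arises in Case~1, come from~\cite{BHKY}. The
two explicit colourings replace the induction and the Fraisse--Thomassen theorem.

\begin{proof}[Proof of Theorem~\ref{thm:tour}]
Let $T$ be a strong tournament on $n$ vertices with no spanning strong bipartite
subdigraph. Then $n\geq 3$, and $n$ is odd because $T$ has a hamiltonian cycle by
Theorem~\ref{thm:moon}. If $n=3$, then $T=C_3$. So let $n=2m+1$ with $m\geq 2$.

\medskip
\noindent{\bf Claim.} {\it If $T-w$ is strong, then the in- and out-neighbours of
$w$ alternate on every hamiltonian cycle of $T-w$, and $d^+(w)=d^-(w)=m$.}
\smallskip

\begin{subproof}
Such a cycle exists by Theorem~\ref{thm:moon}. Colour it alternately with two
colours. If one class contained both an in- and an out-neighbour of $w$, then
putting $w$ in the other class would give a spanning strong bipartite subdigraph.
As $w$ has neighbours of both kinds, the classes are $N^+(w)$ and $N^-(w)$.
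\end{subproof}

By Theorem~\ref{thm:moon}, some cycle $C$ misses exactly one vertex $z$. By the
claim, we can write $C=y_1x_1y_2x_2\dots y_mx_my_1$, where
$Y=\{y_1,\dots,y_m\}=N^+(z)$ and $X=\{x_1,\dots,x_m\}=N^-(z)$. We are free to
shift the indices cyclically.

\medskip
\noindent{\bf Case 1:} some $T-y_i$ is not strong, say $T-y_m$.

The cycle $C'=zy_1x_1\dots y_{m-1}x_{m-1}z$ misses only $y_m$ and $x_m$. Since
$x_mz$ is an arc and $T-y_m$ is not strong, $x_m$ has no in-neighbour on $C'$.
Thus $d^-(x_m)=1\neq m$, and $T-x_m$ is not strong by the claim. Since $zy_m$ is
an arc, $y_m$ has no out-neighbour on $C'$. If $m=2$, this means that $T=T_5$.

If $m\geq 3$, then $C'$ has at least five vertices, so one of them has two
out-neighbours in $V(C')$. Take these two arcs, pair up the remaining $2m-4$
vertices of $C'$, and take the arc within each pair. Each chosen arc $uv$ lies on
the cycle $x_muvy_mx_m$. The union of these cycles is spanning and strong. It is
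also bipartite, with $x_m$ and the heads of the chosen arcs forming one class.
This is a contradiction.

\medskip
\noindent{\bf Case 2:} every $T-y_i$ is strong.

Let $a_i$ be the number of out-neighbours of $y_i$ in $X\setminus\{x_i\}$, and
let $b_i$ be the number of in-neighbours of $x_i$ in $X$. By the claim,
$d^+(y_i)=m$ for all $i$, so
\[
\sum_i a_i=m^2-m-\binom m2=\binom m2=\sum_i b_i .
\]
Thus $a_i+b_i$ has average $m-1$. It is at most $m-1$ when $a_i=0$, and not all
$a_i$ are zero. Hence we may assume that $a_m>0$ and $a_m+b_m\geq m-1$.

Let $p$ be the least index such that $y_mx_p$ is an arc. As $x_{m-1}y_m$ is an
arc, the vertices counted by $a_m$ lie among $x_p,\dots,x_{m-2}$. So
$a_m\leq m-1-p$ and $b_m\geq p$. Consequently $x_m$ has an in-neighbour $x_q$
with $p\leq q\leq m-1$. Writing $C[u,v]$ for the subpath of $C$ from $u$ to $v$,
consider the closed walk
\[
z\;\,C[y_1,y_m]\;\,C[x_p,x_q]\;\,x_m\;\,z .
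\]
It visits every vertex and alternates between $Y\cup\{x_m\}$ and its complement.
Its arcs form a spanning strong bipartite subdigraph, a contradiction.
\end{proof}

\section{Final remarks and open questions}\label{sec:final}

The proof of Theorem~\ref{thm:main} gives a polynomial-time algorithm. Examine
each arc once, and delete it if the digraph stays $k$-arc-connected. Then
repeatedly remove a vertex with the fewest remaining neighbours, and colour the
vertices greedily in the reverse order of removal.

Since this procedure first discards all surplus connectivity, it cannot trade
connectivity for colours as Theorem~\ref{thm:graph} does. In particular, it does
not answer the following question.

\begin{question}[Bang-Jensen et al.~{\cite[Question 8.4]{BHKY}}]
Fix $k\geq 2$ and $r\geq 3$. Does sufficiently large arc-connectivity force a
spanning $k$-arc-connected $r$-partite subdigraph?
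\end{question}

\begin{thebibliography}{99}

\bibitem{BBHY}
J.~Bang-Jensen, S.~Bessy, F.~Havet and A.~Yeo,
Bipartite spanning sub(di)graphs induced by 2-partitions,
{\em J. Graph Theory} 92 (2019), 130--151.

\bibitem{BG}
J.~Bang-Jensen and G.~Gutin,
{\em Digraphs: Theory, Algorithms and Applications}, 2nd ed., Springer, 2009.

\bibitem{BHKY}
J.~Bang-Jensen, F.~Havet, M.~Kriesell and A.~Yeo,
Low chromatic spanning sub(di)graphs with prescribed degree or connectivity
properties, {\em J. Graph Theory} 99 (2022).
Statements are numbered as in arXiv:2008.05272.

\bibitem{erdos}
P.~Erd\H{o}s, On some extremal problems in graph theory,
{\em Israel J. Math.} 3 (1965), 113--116.

\bibitem{FT}
P.~Fraisse and C.~Thomassen, A constructive solution to a tournament problem,
{\em Graphs Combin.} 3 (1987).

\bibitem{lick}
D.~R.~Lick, Minimally $n$-line connected graphs,
{\em J. Reine Angew. Math.} 252 (1972), 178--182.

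\bibitem{mader74}
W.~Mader, Ecken vom Innen- und Au{\ss}engrad $n$ in minimal $n$-fach
kantenzusammenh\"angenden Digraphen, {\em Arch. Math.} 25 (1974), 107--112.

\bibitem{mader82}
W.~Mader, Konstruktion aller $n$-fach kantenzusammenh\"angenden Digraphen,
{\em European J. Combin.} 3 (1982), 63--67.

\bibitem{moon}
J.~W.~Moon, On subtournaments of a tournament,
{\em Canad. Math. Bull.} 9 (1966), 297--301.

\bibitem{thomassen}
C.~Thomassen, Configurations in graphs of large minimum degree, connectivity, or
chromatic number, {\em Ann. New York Acad. Sci.} 555 (1989), 402--412.

\bibitem{yuster}
R.~Yuster, Highly connected graphs have highly connected spanning bipartite
subgraphs, arXiv:2403.15599 (2024).

\end{thebibliography}

\end{document}
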